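\documentclass[a4paper]{article}
\usepackage[USenglish]{babel}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]

\newcommand{\op}[1]{\textit{#1}}
\newcommand{\Undec}{\textsc{Undec}}
\newcommand{\Succ}{\textsc{Succ}}
\newcommand{\Fail}{\textsc{Fail}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\ex}{\mathit{exp}}
\newcommand{\nw}{\mathit{new}}
\newcommand{\st}[1]{#1.\mathit{start}}
\newcommand{\en}[1]{#1.\mathit{end}}
\newcommand{\does}[1]{\xrightarrow{\,#1\,}}

\title{Elementary Linearizability Proofs for RDCSS and MCAS\\
from a Single Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The RDCSS and MCAS algorithms of Harris, Fraser and Pratt are standard tests
for linearizability proofs, because an operation may take effect in another
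thread, at a step that is identified only later. Existing proofs cope with
this through model checking, program logics, reduction calculi or systems of
visibility axioms. In this paper we show that one elementary lemma is enough.
We give each descriptor a single number, its commit time, chosen with the
whole execution in view. A cell holding the descriptor stands for its old
value before that time and for its new value from then on. The main thing left
to check in the code is that descriptors are stored before they commit and
removed afterwards. This yields short, complete proofs for RDCSS and for MCAS
with both helping and opportunistic readers.
\end{abstract}

\section{Introduction}

A \emph{descriptor} is a record of an intended update, whose address
temporarily replaces the contents of the memory cells concerned. A thread that
runs into the address need not wait for the thread that put it there. It can
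read the record and finish the update itself, which is known as
\emph{helping}.

We consider two algorithms of this kind, due to Harris et al.~\cite{Harris}.
\emph{RDCSS} (restricted double-compare single-swap) compares two cells with
expected values and, if both match, updates the second. \emph{MCAS}
(multi-word compare-and-swap), which is built on RDCSS, compares any number of
cells and, if all match, updates them all. MCAS has two readers. One helps the
descriptors it meets, and the other, called \emph{opportunistic}, only
inspects them.

These algorithms are \emph{linearizable}~\cite{HW}: each call appears to take
effect at one moment within its duration. The difficulty in proving so is that
this moment may be a step of another thread, and that a later race may decide
which step it is. Proofs in program logics therefore use prophecy variables,
speculation or temporal
interpolation~\cite{VafThesis,LiangFeng,Iris,Meyer}. Dom\'{i}nguez and
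Nanevski~\cite{DN} prove RDCSS and both versions of MCAS linearizable in one
framework, with six axioms on visibility relations, twelve on the lifetimes of
descriptors, and an enlarged list of eighteen for the opportunistic reader.

In this paper we prove the same three results from one lemma. We start from an
idea of the algorithms' designers~\cite{Harris,Fraser,FraserHarris}. An MCAS
descriptor has a status field, and a cell holding the descriptor logically
contains the expected value until the status records success, and the new
value afterwards. An RDCSS descriptor has no status. Once an execution is
fixed, however, we can supply the missing information as a number, the
\emph{commit time} of the descriptor. The two layers then obey the same rules,
and one argument serves both.

Neither logical contents nor the linearization points that we arrive at are
new (Section~\ref{sec:related}). Our contribution is the reduction that turns
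them into a short and complete proof:
\begin{itemize}
\item We state three conditions on commit times, which mention no code, and
  show that they imply linearizability (Sections~\ref{sec:commit}
  and~\ref{sec:lemma}).
\item We check the conditions for RDCSS and MCAS in about half a page each
  (Section~\ref{sec:instances}). The checks use the order of a few steps, and
  need no assertions about the states of all threads.
\item We obtain the opportunistic reader from the same lemma in one further
  paragraph. The two readers may even be mixed in one execution.
\end{itemize}
The results cover all exported methods, any number of threads, and calls that
have not terminated. The proofs rely on no outside result.

\section{Algorithm Description}
\label{sec:algorithms}

Figures~\ref{fig:rdcss} and~\ref{fig:mcas} give the code verified
in~\cite{DN}, with most tail calls written as loops. We keep the conventions
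of that paper. Memory is never reclaimed, and \op{CAS} returns what it finds.
In each layer, a tag separates the addresses of descriptor records
(\emph{descriptors}, for short) from \emph{values}. Clients pass only values,
and pointers of the proper kind that the layer's allocator has already
returned. Descriptor records are never modified, so we write $d.f$ for a field
and omit the read that fetches the record.

\subsection{RDCSS}

\begin{figure}[t]
\small
\begin{verbatim}
    rdcss(pt1, pt2, exp1, exp2, new2):
 1    d := Alloc(record of the five arguments)
 2    loop
 3      old := CAS(pt2, exp2, d)
 4      if not is_rdesc(old) then break
 5      complete(old)
 6    if old = exp2 then complete(d)
 7    return old
    complete(d):
 8    y := !d.pt1
 9    CAS(d.pt2, d, (y = d.exp1) ? d.new2 : d.exp2)
    rread(p): loop
10    old := !p
11    if is_rdesc(old) then complete(old) else return old
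    rCAS(p, e, n): loop
12    old := CAS(p, e, n)
13    if is_rdesc(old) then complete(old) else return old
    rwrite(p, v): loop
14    old := !p
15    if is_rdesc(old) then complete(old)
16    else if CAS(p, old, v) = old then return
\end{verbatim}
\caption{RDCSS. The procedure \op{complete} is internal, and \texttt{!p} reads
cell \texttt{p}.}
\label{fig:rdcss}
\end{figure}

Cells are of two kinds, \emph{control} and \emph{data}. In a call of
\op{rdcss}, $\pt_1$ is a control cell and $\pt_2$ a data cell. The call swaps
its descriptor into $\pt_2$. Then any thread may read $\pt_1$ and replace the
descriptor with $\nw_2$ or with $\ex_2$. The methods \op{rread}, \op{rCAS} and
\op{rwrite} apply to data cells. Four more exported methods consist of one
primitive each: \op{ralloc} allocates a cell of either kind, and \op{rread-c},
\op{rCAS-c} and \op{rwrite-c} access control cells.

\subsection{MCAS}

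\begin{figure}[t]
\small
\begin{verbatim}
    mcas(u):
17    s := ralloc(UNDEC, control)
18    d := ralloc(record {status: s, entries: u}, data)
19    return mcas'(d)
    mcas'(d):
20    if rread-c(d.status) = UNDEC then
21      s := writeall(d)
22      rCAS-c(d.status, UNDEC, s)
23    b := (rread-c(d.status) = SUCC)
24    for e in d.entries: rCAS(e.pt, d, b ? e.new : e.exp)
25    return b
    writeall(d):
26    for e in d.entries:
27      old := rdcss(d.status, e.pt, UNDEC, e.exp, d)
28      if is_mdesc(old) and old != d then { mcas'(old); return writeall(d) }
29      if not is_mdesc(old) and old != e.exp then return FAIL
30    return SUCC
    malloc(v):
31    return ralloc(v, data)
    mwrite(p, v): loop
32    old := rread(p)
33    if is_mdesc(old) then mcas'(old)
34    else if rCAS(p, old, v) = old then return
    mread(p): loop                                  // helping reader
35    old := rread(p)
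36    if is_mdesc(old) then mcas'(old) else return old
    oread(p):                                       // opportunistic reader
37    old := rread(p)
38    if not is_mdesc(old) then return old
39    s := rread-c(old.status)
40    e := the entry for p in old.entries
41    return (s = SUCC) ? e.new : e.exp
\end{verbatim}
\caption{MCAS. The procedures \op{mcas}$'$ and \op{writeall} are internal.}
\label{fig:mcas}
\end{figure}

The argument of \op{mcas} is a list of entries $(\pt,\ex,\nw)$, in which
entries naming the same cell are equal.\footnote{Usually the cells are simply
distinct. The restriction is tacit in~\cite{DN}. Without it the result is
false: if $p$ holds $0$, a lone call with entries $(p,0,1)$ and $(p,2,3)$
returns \op{true}. Entries that differ only in $\nw$ have no well-defined
specification.} The call tries to swap its descriptor into every listed cell,
records the outcome in the status, and then replaces the descriptor with the
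new or the expected values. To the RDCSS layer, MCAS descriptors, their
records and their statuses are ordinary values.

\section{Introducing Commit Times}
\label{sec:commit}

\subsection{Executions and Sequential Specifications}

An \emph{execution} is a finite interleaving of steps of any number of
threads, numbered from $1$. A step is an invocation, a return, or an atomic
memory access; Lemma~\ref{lem:layers} will remove the assumption of atomicity.
An \emph{event} is a call of an exported method of the layer under study. We
write $\st{x}$ and $\en{x}$ for the invocation and return steps of event $x$,
with $\en{x}=\infty$ if $x$ has not terminated. The event is \emph{active} at
$t$ if $\st{x}\le t<\en{x}$.

A \emph{heap} $H$ is a finite map from cells to values. Allocation, reading,
writing and \op{CAS} have their usual sequential specifications on heaps. The
other two methods are specified as follows.
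\begin{itemize}
\item \op{rdcss} returns $H(\pt_2)$. It sets $\pt_2$ to $\nw_2$ if
  $H(\pt_1)=\ex_1$ and $H(\pt_2)=\ex_2$, and otherwise changes nothing.
\item \op{mcas} sets each $e.\pt$ to $e.\nw$ and returns \op{true} if
  $H(e.\pt)=e.\ex$ for all entries $e$. Otherwise it changes nothing and
  returns \op{false}.
\end{itemize}
We write $H\does{x}H'$ if the specification lets the call $x$ take $H$ to
$H'$, with the output that $x$ actually returned if it terminated.

\begin{defn}[Linearizability]
A \emph{linearization} of an execution is a sequence $x_1,\dots,x_m$ of
distinct events, including all terminated ones, such that no $x_j$ returns
before an earlier $x_i$ is invoked, and
$\emptyset\does{x_1}G_1\does{x_2}\cdots\does{x_m}G_m$ for some heaps
$G_1,\dots,G_m$. An implementation is \emph{linearizable} if each of its
executions has a linearization.\footnote{Definition~4.1 of~\cite{DN} also asks
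for a visibility relation that determines which unterminated events are kept.
To obtain one, cut the sequence after its last terminated event, and make each
remaining event visible to all later ones.}
\end{defn}

\subsection{Key Steps and the Logical Heap}

Fix an execution of either layer. Its \emph{client cells} are those created by
the layer's exported allocator. Let $M_t$ give their contents after step $t$,
with $M_0=\emptyset$. We say that $p$ \emph{holds $w$ at $t$} if $M_t(p)=w$.

Each descriptor $d$ is created by one event, its \emph{owner}, and no event
owns two. The descriptor names a set $P_d$ of client cells, with values
$\ex_d(p)$ and $\nw_d(p)$ for each $p\in P_d$, and it is stored in no other
client cell. For RDCSS, $P_d=\{\pt_2\}$, with values $\ex_2$ and $\nw_2$. For
MCAS, the cells and values are those of the entries.

\begin{defn}[Marking]
A \emph{marking} gives some of the events $x$ a \emph{key step} $k_x$ at which
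$x$ is active, with different events receiving different steps. The
\emph{commit time} $c_d$ of a descriptor is the key step of its owner, or
$\infty$ if the owner has none. The \emph{logical heap} $H_t$ has the same
domain as $M_t$, and
\[
H_t(p)=
\begin{cases}
M_t(p)   & \text{if $M_t(p)$ is a value,}\\
\ex_d(p) & \text{if $M_t(p)$ is a descriptor $d$ and $t<c_d$,}\\
\nw_d(p) & \text{if $M_t(p)$ is a descriptor $d$ and $t\ge c_d$.}
\end{cases}
\]
\end{defn}

A key step may be executed by any thread, and its choice may depend on later
steps. This is all the provision we need for helping and for dependence on the
future.

We distinguish three kinds of step. In each of them, step $t$ changes no
client cell other than a single cell $p$.
\begin{itemize}
\item An \emph{install} replaces $\ex_d(p)$ with $d$, where $t<c_d$.
\item A \emph{release} replaces $d$ with $\nw_d(p)$, where $t>c_d$, or with
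  $\ex_d(p)$, where $c_d=\infty$.
\item A step is \emph{direct for $x$} if it carries out $x$ on $p$ alone.
  Precisely, $p$ holds no descriptor at $t-1$ or at $t$, and
  $H\does{x}H[p\mapsto M_t(p)]$ for every heap $H$ that agrees with $M_{t-1}$
  at $p$. (For an allocation, agreement means that both are undefined at $p$.)
\end{itemize}

\section{Proving Linearizability from Commit Times}
\label{sec:lemma}

\begin{lem}[Descriptor lemma]
\label{lem:main}
An execution has a linearization if it has a marking with the following
properties.
\begin{description}
\item[(W) Writes.] Every step that changes a client cell is a key step, an
  install or a release.
\item[(K) Key steps.] Let $t=k_x$. If $x$ owns no descriptor, step $t$ is
  direct for $x$. If $x$ owns $d$, then step $t$ changes no client cell, every
  cell in $P_d$ holds $d$ at $t$, and
  $H_{t-1}\does{x}H_{t-1}[p\mapsto\nw_d(p)]_{p\in P_d}$.
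\item[(Q) Queries.] Every terminated event $x$ without a key step is active at
  some $t$ with $H_t\does{x}H_t$.
\end{description}
\end{lem}

\begin{proof}
We first show that $H_{t-1}\does{x}H_t$ if $t=k_x$, and that $H_{t-1}=H_t$ if
$t$ is not a key step. The value that a descriptor stands for changes only at
its commit time, so there are three cases.
\begin{itemize}
\item Step $t$ is not a key step. By (W), it changes no client cell, or it is
  an install or a release. These exchange a descriptor and the value that it
  currently stands for. Hence $H_t=H_{t-1}$.
\item $t=k_x$, and $x$ owns no descriptor. The step is direct, say on $p$. So
  $H_{t-1}$ agrees with $M_{t-1}$ at $p$, and $H_t=H_{t-1}[p\mapsto M_t(p)]$.
  Hence $H_{t-1}\does{x}H_t$.
\item $t=k_x$, and $x$ owns $d$. No client cell changes, only $d$ commits, and
  $d$ occupies exactly the cells in $P_d$. So
  $H_t=H_{t-1}[p\mapsto\nw_d(p)]_{p\in P_d}$, and (K) gives
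  $H_{t-1}\does{x}H_t$.
\end{itemize}
Now give each event with a key step the time $k_x$. Give each other terminated
event the time $t+\frac12$, with $t$ as in (Q). Sort these events by time,
breaking ties arbitrarily. The time of $x$ lies in $[\st{x},\en{x})$, so an
event that returns before another is invoked comes first. Starting from
$H_0=\emptyset$, the events with key steps perform all the changes in the
sequence $H_0,H_1,\dots$, in order. An event with time $t+\frac12$ runs on
$H_t$ and leaves it unchanged. The sorted sequence is thus a linearization.
\end{proof}

To place MCAS on top of RDCSS we use a standard fact~\cite{HW,Filipovic},
which we prove for completeness. It also lets us assume only that the memory
primitives under RDCSS are linearizable, as~\cite{DN} does.

\begin{lem}[Layering]
\label{lem:layers}
Suppose that an implementation accesses shared memory only through the methods
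of a linearizable object. If the implementation is linearizable when those
methods are atomic, then it is linearizable.
\end{lem}

\begin{proof}
Fix an execution, and let $y_1,\dots,y_m$ be a linearization of its calls to
the object. Erase the object's internal steps. Insert an atomic step for $y_j$
just after the latest of the invocations of $y_1,\dots,y_j$, ordering steps
inserted at the same place by index. None of $y_1,\dots,y_j$ is invoked after
$y_j$ returns, so this step falls within $y_j$. The new steps occur in the
order $y_1,\dots,y_m$, so every terminated call keeps its output. An
unterminated call is the last action of its thread, so its output is never
used. We obtain an execution over the atomic object in which the events of the
implementation have the same outputs, and the same order of invocations and
returns. Any linearization of it serves for the original execution.
\end{proof}

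\section{Choosing Key Steps and Proving the Conditions}
\label{sec:instances}

\subsection{Events without Descriptors}
\label{sec:direct}

In both layers, an event that owns no descriptor receives as its key step the
following access, if it performs one:
\begin{itemize}
\item the only access of \op{ralloc}, \op{rread-c}, \op{rCAS-c},
  \op{rwrite-c} or \op{malloc};
\item an access at line 10, 12, 35 or 37 that finds a value;
\item a successful \op{CAS} at line 16, or \op{rCAS} at line 34.
\end{itemize}
The event makes no further access, so it has at most one such step. The step
allocates one cell or finds a value in it, and it determines the cell's new
value and the event's output as the specification prescribes. It is therefore
direct, as (K) requires. Every terminated event that owns no descriptor has a
key step, except for an \op{oread} that finds a descriptor. It remains to
treat \op{rdcss}, \op{mcas} and this one kind of read.

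\subsection{Proving the Conditions for RDCSS}

Several threads may run $\op{complete}(d)$, and they may read different values
from $\pt_1$. Only the read of the thread that removes $d$ matters.

\begin{thm}
\label{thm:rdcss}
The RDCSS implementation of Figure~\ref{fig:rdcss} is linearizable.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:layers} we may take the primitives to be atomic. Only line 3
stores a descriptor in a client cell. Only line 9 overwrites one, because
every other \op{CAS} expects a value and plain writes go to control cells.

Let $x$ be an \op{rdcss} event with descriptor $d$. Since $x$ leaves its loop
when line 3 succeeds, $d$ is stored at most once, say at step $i$. Hence it is
removed at most once, say at step $s$. If $s$ exists, let $r$ be the read at
line 8 in the call of $\op{complete}(d)$ that performs $s$. A thread makes
such a call only after storing or finding $d$, so $i<r<s$, and $\pt_2$ holds
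$d$ at $r$. Moreover, if $x$ stores $d$, then before returning it executes
line 9 on $d$, after which $d$ is gone. So $s$ exists if $x$ stores $d$ and
terminates, and whenever $s$ exists,
\[
\st{x}<i<r<s<\en{x}.
\]

Put $k_x=r$ if $r$ exists and reads $\ex_1$. Otherwise $x$ has no key step.
Each read at line 8 serves a single descriptor and is not among the steps of
Section~\ref{sec:direct}, so we have a marking. We check the conditions of
Lemma~\ref{lem:main}.

\smallskip\noindent\textbf{(W)}
Apart from key steps, only lines 3 and 9 change client cells. Step $i$
replaces $\ex_2$ with $d$, and $i<c_d$, so it is an install. Step $s$ writes
$\nw_2$ if $c_d=r<s$, and $\ex_2$ if $c_d=\infty$, so it is a release.

\smallskip\noindent\textbf{(K)}
Let $k_x=r$. This step is a read, and $\pt_2$ holds $d$ before and after it.
Thus $H_{r-1}(\pt_2)=\ex_2$ and $H_{r-1}(\pt_1)=\ex_1$. The specification
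therefore writes $\nw_2$ and returns $\ex_2$, which is the output of $x$ if it
terminates.

\smallskip\noindent\textbf{(Q)}
Let $x$ terminate without a key step. If $x$ never stored $d$, its last
\op{CAS} at line 3, say at step $t$, found a value $v\ne\ex_2$, which $x$
returned. Since $H_t(\pt_2)=v$, we have $H_t\does{x}H_t$. If $x$ stored $d$,
then it returned $\ex_2$, and $r$ exists and read a value other than $\ex_1$.
Since $H_r(\pt_2)=\ex_2$ and $H_r(\pt_1)\ne\ex_1$, we have $H_r\does{x}H_r$.
\end{proof}

\subsection{Proving the Conditions for MCAS}

Here the commit time can be read off the status field.

\begin{thm}
\label{thm:mcas}
The MCAS implementation of Figure~\ref{fig:mcas}, running on the RDCSS
implementation of Figure~\ref{fig:rdcss}, is linearizable with either reader
or with both.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:rdcss} and Lemma~\ref{lem:layers} we may take the RDCSS
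methods to be atomic.\footnote{MCAS respects the conventions for clients of
RDCSS, by induction on the execution. While all its calls have done so,
Theorem~\ref{thm:rdcss} applies to the prefix, and each read of a record
returns what was stored. The pointers in the next call thus come from earlier
calls of \op{ralloc} of the proper kind. No argument is an RDCSS descriptor,
since RDCSS never returns one.}

Let $x$ be an \op{mcas} event with descriptor $d$. The status of $d$ changes
only at line 22, from $\Undec$ to $\Succ$ or $\Fail$, and so at most once.
Call that step the \emph{decision} of $d$. A thread reaches line 23 only after
seeing a decided status or executing line 22. Hence
\begin{equation}
\label{eq:decided}
\text{the decision of $d$ precedes every execution of lines 23--25 for $d$.}
\end{equation}
In particular, $x$ is active at the decision, if there is one. If $x$
terminates, then there is one, and $x$ returns \op{true} exactly when it is
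$\Succ$. Let $k_x$ be the decision if it is $\Succ$. Otherwise $x$ has no key
step. Different descriptors have different status cells, so together with
Section~\ref{sec:direct} this defines a marking. We check the conditions of
Lemma~\ref{lem:main}.

\smallskip\noindent\textbf{(W)}
Apart from key steps, only lines 27 and 24 change client cells. Line 27
replaces $e.\ex$ with $d$ only while the status is $\Undec$, hence before
$c_d$, so it is an install. By~\eqref{eq:decided}, line 24 replaces $d$ with
$e.\nw$ after a decision $\Succ$, and with $e.\ex$ after a decision $\Fail$,
so it is a release. No other line overwrites a descriptor. Thus, once $d$ is
in a cell, it stays there until after its decision.

\smallskip\noindent\textbf{(K)}
Let the decision be $\Succ$, at step $t$. It changes no client cell. The
deciding thread obtained $\Succ$ from line 30, after a full pass through the
loop at line 26 in which each \op{rdcss} returned $d$ or $e.\ex$. This pass
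preceded $t$, so the status was $\Undec$ throughout, and each of these calls
either found $d$ or stored it. Hence every cell in $P_d$ holds $d$ before and
after step $t$, and $H_{t-1}(e.\pt)=e.\ex$ for every entry $e$. The
specification therefore writes the new values and returns \op{true}, as
required.

\smallskip\noindent\textbf{(Q)}
Let $x$ terminate without a key step, so that the decision is $\Fail$. The
deciding thread obtained $\Fail$ from line 29, after its \op{rdcss} at some
step $r$ found a value other than $e.\ex$ in $e.\pt$ and left it there. Step
$r$ lies between the creation of $d$ and its decision, so $x$ is active at
$r$. Since $H_r(e.\pt)\ne e.\ex$ and $x$ returns \op{false}, we have
$H_r\does{x}H_r$.

Finally, let $y$ be a terminated $\op{oread}(p)$ that finds a descriptor $d$
at step $i$ and reads its status at step $j>i$. If that status is not $\Succ$,
then $c_d>j$, and $y$ returns $\ex_d(p)=H_i(p)$. If it is $\Succ$, then
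$c_d<j$. Put $t=\max(i,c_d)$. The cell $p$ holds $d$ at $i$, and by (K) also
at $c_d$, so $y$ returns $\nw_d(p)=H_t(p)$. In both cases $y$ returns the
logical value of $p$ at a step in $[i,j)$, where $y$ is active.
\end{proof}

\section{Related and Future Work}
\label{sec:related}

\subparagraph*{The designers' arguments}
The closest earlier work is that of Harris et al.~\cite{Harris}, where the
linearization points of \op{rdcss} and \op{mcas} originate. They treat the two
layers separately, combining informal reasoning about the life of a descriptor
with model checking, and they describe the opportunistic reader only
informally. Fraser~\cite{Fraser} and Fraser and Harris~\cite{FraserHarris}
explain a variant of MCAS through the logical contents of cells and a decision
point. For MCAS, our $H_t$ is their notion. Indexing it by a commit time,
instead of a stored status, lets one argument cover both layers and both
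readers, with no finite model to check. We also need little about the life of
an MCAS descriptor. The proof does not use the order in which cells are
acquired, the progress made by nested helping, or the eventual removal of the
descriptor.

\subparagraph*{Proofs in program logics and by reduction}
Vafeiadis~\cite{VafThesis} verifies RDCSS and MCAS in RGSep, using an
abstraction map and prophecy variables. Our RDCSS commit time plays the role
of his prophecy. RDCSS has also been verified with
speculation~\cite{LiangFeng}, with prophecy variables in Iris~\cite{Iris}, and
with temporal interpolation~\cite{Meyer}. Recently, Nicola et
al.~\cite{Nicola} reduced its executions to canonical interleavings with tool
support. These methods must establish assertions that survive interference, or
conditions for commuting steps, and they rest on the soundness of a logic or
calculus. We avoid that work by arguing about one complete execution. In
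exchange, we obtain no Hoare-style specifications and no automation. Our
condition (Q), which places a read-only event at any suitable state within its
duration, is borrowed from hindsight reasoning~\cite{OHearn} and from
Vafeiadis's treatment of pure executions~\cite{VafAuto}.

\subparagraph*{The proof by visibility relations}
Theorems~\ref{thm:rdcss} and~\ref{thm:mcas} give Theorems C.2, C.4 and D.3 of
Dom\'{i}nguez and Nanevski~\cite{DN}, whose aim of sharing one proof among the
algorithms we have adopted. They associate overlapping intervals, called
spans, with each event. From these they derive visibility relations, prove
acyclicity, extend the relations to a linear order, and show by induction that
this order meets each specification. They remark that a successful \op{mcas}
may be thought to occur anywhere in the intersection of its spans. Our commit
time is a point of that intersection. Choosing it at the outset reduces the
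construction of the order to sorting, and the inductions to the three cases of
Lemma~\ref{lem:main}. We neither use nor reprove their intermediate theorems
about the axiom systems.

\subparagraph*{Other implementations}
Lemma~\ref{lem:main} does not mention code, so it may be useful for other
descriptor-based algorithms. The MCAS of Guerraoui et al.~\cite{Guerraoui} and
the reusable descriptors of Arbel-Raviv and Brown~\cite{ArbelRaviv} are natural
candidates. They would call for adjusted notions of install and of ownership,
which we have not worked out. Our proofs have not been mechanized.

\section{Conclusions}

We have derived the linearizability of RDCSS, and of MCAS with helping and
opportunistic readers, from one lemma about descriptors. An RDCSS descriptor
commits at the control read of the thread that later removes it, if that read
matches. An MCAS descriptor commits when its status becomes $\Succ$. With
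these choices, storing or removing a descriptor never changes the logical
heap, and a linearization is obtained by sorting the events by time.

\end{document}
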